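\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{re}{Remark}
\allowdisplaybreaks

\title{\Large A short proof of sharp $C^{1,\beta}$ linearization
\\
for planar hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W. M. Zhang and W. N. Zhang proved that a planar $C^{1,\alpha}$ diffeomorphism in Siegel domain
(a saddle) admits $C^{1,\beta}$ linearization, and they found the best exponent $\beta$.
Their proof first makes the derivative constant along both invariant manifolds, by means of six
functional equations and the Whitney extension theorem. We show that this step can be left out.
Once the mapping itself is linear on the two axes, three scalar recurrences along an orbit give
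the best exponent. Its sharpness is read from a single explicit orbit.
The same tools give short proofs of the two companion theorems in Poincar\'e domain.
\end{abstract}

\parskip 6pt

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $F$ be a diffeomorphism defined near the origin of $\mathbb{R}^2$ such that
\begin{equation}
F(0)=0,\qquad DF(0)=\Lambda:={\rm diag}(\lambda_1,\lambda_2).
\label{fix}
\end{equation}
We assume that $F$ is $C^{1,\alpha}$ with $\alpha\in(0,1]$, that is, $[DF]_\alpha<\infty$ near $0$, where
$[h]_\alpha:=\sup_{x\ne y}\|h(x)-h(y)\|/\|x-y\|^\alpha$.
A {\it linearization} of $F$ is a local homeomorphism $\Phi$ which fixes $0$ and satisfies
\begin{equation}
\Phi\circ F=\Lambda\circ\Phi
\label{conj}
\end{equation}
near $0$. How smooth $\Phi$ can be depends on $\alpha$ and on the numbers
$$
\mu:=|\lambda_1|,\qquad \nu:=|\lambda_2|,\qquad \sigma:=\log\nu/\log\mu .
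$$
We consider the two cases
\begin{align}
&0<\mu<1<\nu &&\mbox{({\it Siegel domain}, where $\sigma<0$)},
\label{S}
\\
&0<\mu<\nu<1 &&\mbox{({\it Poincar\'e domain}, where $0<\sigma<1$)}.
\label{P}
\end{align}

In Siegel domain, $C^1$ linearization is due to Hartman \cite{H} for $\alpha=1$ and can be found in
\cite{ABZ} for all $\alpha$. Stowe \cite{St} studied its precise regularity for mappings of class at least $C^2$.
For $\alpha=1$, Zhang, Zhang and Jarczyk \cite{ZZJ} used invariant foliations to come arbitrarily close to the best
H\"older exponent of $D\Phi$. The complete answer is the main theorem of Zhang and Zhang
\cite[Theorems 3 and 4]{ZZ}: for every $\alpha\in(0,1]$ there is a $C^{1,\beta}$ linearization with
\begin{equation}
\beta:=\min\{\beta_1,\beta_2\},\qquad
\beta_1:=\frac{-\sigma\alpha}{1-\sigma},\qquad
\beta_2:=\frac{\alpha}{1-\sigma},
\label{beta}
\end{equation}
and no larger exponent is possible in general. Note that $\beta=\beta_1$ if $|\lambda_1\lambda_2|\le1$ and
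$\beta=\beta_2$ otherwise. Later Newhouse \cite{N} followed Hartman's scheme in Banach spaces and obtained
$C^{1,\theta}$ linearization for some $\theta>0$. Recently Tong and Li \cite{TL} treated general moduli of
continuity. They showed that the Dini condition is the exact criterion for $C^1$ linearization of planar saddles
and determined optimal moduli for $D\Phi$.

In Poincar\'e domain, $C^1$ linearization holds for $\alpha>\alpha_0:=1-\sigma$ by \cite{ZZ11}.
According to \cite[Theorems 1 and 2]{ZZ}, it may fail for $\alpha\le\alpha_0$, although a linearization
which is differentiable at $0$ still exists.

The aim of this paper is a short proof of the theorem in Siegel domain, with the exact exponent (\ref{beta}).
Much of the proof in \cite{ZZ} goes into finding coordinates in which $DF=\Lambda$ on both axes.
We only need $F=\Lambda$ there. Section 2 deduces the theorem from this classical normalization, and
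Section 3 obtains the normalization from one fixed point argument. Section 4 proves that $\beta$ is sharp.
Section 5, which is not needed for the saddle, recovers the two results in Poincar\'e domain.
No theorem on invariant manifolds, foliations, extension or linearization is assumed.

Throughout, $\|x\|:=\max\{|x_1|,|x_2|\}$, linear mappings carry the operator norm, and $Q:=[-1,1]^2$.
We write $\pi_ix:=x_i$ and $\partial_i:=\partial/\partial x_i$. The letter $K$ denotes positive constants,
not always the same, which depend neither on the points nor on the number of iterations.

We also use the usual localization. Fix a $C^\infty$ function $\varrho$ which equals $1$ near $0$ and is supported
in the interior of $Q$, and put $f(x):=\varrho(x)\{\delta^{-1}F(\delta x)-\Lambda x\}$.
The mapping in braces vanishes at $0$ together with its derivative, and its $C^{1,\alpha}$ norm on $Q$ is
$O(\delta^\alpha)$. Near $0$, the mapping $\Lambda+f$ is conjugate to $F$ by a dilation.
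Thus, for any prescribed $\eta>0$, we may assume that on the whole plane
\begin{equation}
F=\Lambda+f,\qquad f=0\ \mbox{ outside } Q,\qquad \|Df\|\le\eta,\qquad [Df]_\alpha\le\eta .
\label{loc}
\end{equation}
For $\eta<\mu$ this is a diffeomorphism of $\mathbb{R}^2$. In particular, it suffices to define
counterexamples near $0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linearization of class $C^{1,\beta}$ in Siegel domain}

We need two lemmas. The first one will be proved in the next section.

\begin{lm}
Let $F$ be $C^{1,\alpha}$ and satisfy {\rm(\ref{fix})} and {\rm(\ref{S})}. Then there is a local $C^{1,\alpha}$
diffeomorphism $\Theta$, with $\Theta(0)=0$ and $D\Theta(0)={\rm id}$, such that $\Theta^{-1}\circ F\circ\Theta$
coincides with $\Lambda$ on both axes near $0$.
\label{lm-axes}
\end{lm}

The second one is a standard distortion estimate, valid in both domains.

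\begin{lm}
Suppose that {\rm(\ref{loc})} holds and that $\sum_{n\ge0}\|Df(F^n(x))\|\le K$ for all $x\in Q$.
Then, for all $x,y\in Q$ and $n\ge0$,
$$
\|DF^n(x)\|\le K\nu^n,\qquad
\|DF^n(x)-DF^n(y)\|\le K\nu^n\|x-y\|^\alpha\sum_{k=0}^{n-1}\nu^{k\alpha}.
$$
\label{lm-dist}
\end{lm}

{\bf Proof}. Put $\varepsilon_n:=\nu^{-1}\|Df(F^n(x))\|$. Since $\|\Lambda\|=\nu$, we have
$\|DF(F^n(x))\|\le\nu(1+\varepsilon_n)$, and $\prod_n(1+\varepsilon_n)\le K$ by assumption.
This gives the first inequality. As $Q$ is convex, it follows that $\|F^n(x)-F^n(y)\|\le K\nu^n\|x-y\|$.
By the identity
\begin{align*}
DF^{n+1}(x)-DF^{n+1}(y)=\;&DF(F^n(x))\{DF^n(x)-DF^n(y)\}
\\
&+\{Df(F^n(x))-Df(F^n(y))\}DF^n(y),
\end{align*}
the numbers $\Delta_n:=\nu^{-n}\|DF^n(x)-DF^n(y)\|$ therefore satisfy
\begin{equation}
\Delta_0=0,\qquad \Delta_{n+1}\le(1+\varepsilon_n)\Delta_n+K\nu^{n\alpha}\|x-y\|^\alpha .
\label{rec1}
\end{equation}
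Iterating and using $\prod_n(1+\varepsilon_n)\le K$ again, we get the second inequality. \qquad$\Box$

We can now prove the main theorem.

\begin{thm}
Let $F$ be $C^{1,\alpha}$, $\alpha\in(0,1]$, and satisfy {\rm(\ref{fix})} and {\rm(\ref{S})}.
Then equation {\rm(\ref{conj})} is solved near $0$ by a $C^{1,\beta}$ diffeomorphism $\Phi$ with $\Phi(0)=0$ and
$D\Phi(0)={\rm id}$, where $\beta$ is given in {\rm(\ref{beta})}.
\label{thm-main}
\end{thm}

{\bf Proof}. It suffices to find a $C^{1,\beta_2}$ function $\varphi$ near $0$ such that
\begin{equation}
\varphi\circ F=\lambda_2\varphi,\qquad \varphi(0)=0,\qquad D\varphi(0)=(0,1).
\label{eig}
\end{equation}
Indeed, passing to $F^{-1}$ and interchanging the coordinates replaces $\sigma$ with $1/\sigma$, and hence
$\beta_2$ with $\beta_1$. So the same result gives a $C^{1,\beta_1}$ function $\psi$ with
$\psi\circ F=\lambda_1\psi$, $\psi(0)=0$ and $D\psi(0)=(1,0)$, and we take $\Phi:=(\psi,\varphi)$.

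Put $\tau:=\mu^\alpha\nu$. Since $\tau>\mu$, we can choose $\eta>0$ such that
$$
\nu-\eta>1,\qquad \mu+\eta<\tau .
$$
Applying Lemma \ref{lm-axes} and then localizing, we may assume that (\ref{loc}) holds and that $f=0$ on both axes.
Then $\partial_1f(x_1,0)=\partial_2f(0,x_2)=0$, so that
\begin{equation}
\|\partial_1f(x)\|\le\eta|x_2|^\alpha,\qquad \|\partial_2f(x)\|\le\eta|x_1|^\alpha,
\qquad\forall x\in\mathbb{R}^2 .
\label{cross}
\end{equation}
For $x\in Q$ write $(u_n,v_n):=F^n(x)$. We will obtain $\varphi$ as the limit of the functions
$\varphi_n:=\lambda_2^{-n}\pi_2F^n$, which satisfy $\varphi_n(0)=0$, $D\varphi_n(0)=(0,1)$ and
\begin{equation}
\varphi_n\circ F=\lambda_2\varphi_{n+1},\qquad
\varphi_{n+1}-\varphi_n=\lambda_2^{-n-1}\pi_2f\circ F^n .
\label{phin}
\end{equation}

First we estimate the orbit. Put $w_n:=|v_n|^\alpha$ if $|v_n|\le1$, and $w_n:=0$ otherwise.
Since $f(u_n,0)=0$, we have $|v_{n+1}|\ge(\nu-\eta)|v_n|$. Summing backwards from the last nonzero $w_n$, if there is one,
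we get
$$
\sum_{n\ge0}w_n\le\sum_{j\ge0}(\nu-\eta)^{-j\alpha}\le K .
$$
By (\ref{loc}) and (\ref{cross}), $\|\partial_1f\|\le\eta w_n$ on the line $x_2=v_n$. Since $f(0,v_n)=0$, it follows that
\begin{equation}
|u_{n+1}|\le(\mu+\eta w_n)|u_n|,\qquad\mbox{and hence}\qquad |u_n|\le K\mu^n .
\label{rec2}
\end{equation}
In particular $\|Df(F^n(x))\|\le\eta w_n+K\mu^{n\alpha}$, so Lemma \ref{lm-dist} applies. It gives
\begin{equation}
\|Dv_n\|\le K\nu^n,\qquad [D\varphi_n]_\alpha\le K\nu^{n\alpha}\qquad\mbox{on } Q.
\label{grow}
\end{equation}

Next we prove convergence. By the chain rule, (\ref{cross}), (\ref{rec2}) and (\ref{grow}),
\begin{equation}
\|D(f\circ F^n)\|\le\eta\|Du_n\|+\eta|u_n|^\alpha\|Dv_n\|\le\eta\|Du_n\|+K\tau^n .
\label{key}
\end{equation}
Since $u_{n+1}=\lambda_1u_n+\pi_1f\circ F^n$, this implies
\begin{equation}
\|Du_{n+1}\|\le(\mu+\eta)\|Du_n\|+K\tau^n .
\label{rec3}
\end{equation}
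As $\mu+\eta<\tau$, we conclude that $\|Du_n\|\le K\tau^n$, and then $\|D(f\circ F^n)\|\le K\tau^n$ by (\ref{key}).
Now (\ref{phin}) yields $\|D\varphi_{n+1}-D\varphi_n\|\le K\mu^{n\alpha}$. Thus $\varphi_n$ converges in $C^1(Q)$ to a
solution $\varphi$ of (\ref{eig}), and
\begin{equation}
\|D\varphi-D\varphi_n\|\le K\mu^{n\alpha}\qquad\mbox{on } Q.
\label{decay}
\end{equation}

Finally, let $x,y\in Q$ with $d:=\|x-y\|\in(0,1]$, and choose $n\ge0$ such that $(\mu/\nu)^{n+1}<d\le(\mu/\nu)^n$.
Then $\nu^nd\le\mu^n$, and $\mu^n\le Kd^{1/(1-\sigma)}$ because $\mu/\nu=\mu^{1-\sigma}$.
By (\ref{grow}) and (\ref{decay}),
$$
\|D\varphi(x)-D\varphi(y)\|\le K\mu^{n\alpha}+K(\nu^nd)^\alpha\le K\mu^{n\alpha}\le Kd^{\beta_2}.
$$
Hence $\varphi$ is $C^{1,\beta_2}$ near $0$, and the theorem is proved. \qquad$\Box$

\begin{re}
{\rm
The sequence $\varphi_n$ goes back to Koenigs \cite{K} and is the one used in \cite{ZZ}.
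The final balancing of a decaying bound against a growing one is also standard; see \cite[Section 4]{ZZ} and
\cite[Section 4]{ZZJ}. The saving lies in (\ref{rec2}) and (\ref{rec3}).
In \cite{ZZ} the rate (\ref{decay}) comes from the bound $\|Df(x)\|\le K|x_1|^\alpha$ for the whole derivative,
and the functional equations and the Whitney extension serve to obtain such bounds.
Here only $\partial_2f$ obeys this bound. The other column $\partial_1f$ does no harm, for two reasons.
It is summable along every orbit, so the rate $\mu^n$ in (\ref{rec2}) is exact.
In (\ref{key}) it is multiplied by $Du_n$, whose bound already contains the missing factor $\mu^{n\alpha}$.
}
\end{re}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linearization on the axes}

This section supplies the proof of Lemma \ref{lm-axes}. We construct each invariant curve together with
the parameter in which $F$ acts on it linearly.

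{\bf Proof of Lemma \ref{lm-axes}}. After a dilation we may assume that $[DF]_\alpha\le\eta$ on $2Q$, where
$\nu+6\eta\le\nu^{1+\alpha}$. Then $\|DF\|\le\nu+2\eta$ on $2Q$. The set
$$
E:=\{\gamma\in C^1([-1,1],\mathbb{R}^2):\ \gamma(0)=0,\ \gamma'(0)=(0,1),\ [\gamma']_\alpha\le1\}
$$
is nonempty and convex, and it is compact in the $C^1$ norm by the Arzel\`a--Ascoli theorem.
Every $\gamma\in E$ satisfies $\|\gamma'\|\le2$ and so takes values in $2Q$. Define
$$
(T\gamma)(t):=F(\gamma(t/\lambda_2)).
$$
Then $T$ is continuous in the $C^1$ norm, $(T\gamma)(0)=0$, $(T\gamma)'(0)=(0,1)$, and
$$
[(T\gamma)']_\alpha\le\nu^{-1-\alpha}\,[(DF\circ\gamma)\gamma']_\alpha
\le\nu^{-1-\alpha}(\nu+2\eta+2^{1+\alpha}\eta)\le1 .
$$
Hence $T(E)\subset E$. By Schauder's theorem (a continuous self-mapping of a nonempty compact convex subset
of a Banach space has a fixed point), $T$ has a fixed point.

Undoing the dilation, and repeating the argument for $F^{-1}$ with the coordinates interchanged,
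we obtain $C^{1,\alpha}$ curves $\gamma_2$ and $\gamma_1$ such that, for small $t$ and $i=1,2$,
$$
F(\gamma_i(t))=\gamma_i(\lambda_it),\qquad \gamma_i(0)=0,\qquad \gamma_1'(0)=(1,0),\qquad \gamma_2'(0)=(0,1).
$$
Put $\Theta(x):=\gamma_1(x_1)+\gamma_2(x_2)$. Then $\Theta$ is $C^{1,\alpha}$, $\Theta(0)=0$, $D\Theta(0)={\rm id}$, and
$F\circ\Theta=\Theta\circ\Lambda$ on both axes near $0$. \qquad$\Box$

\begin{re}
{\rm
This normalization belongs to Hartman's scheme (see \cite{H,N}), where it is derived from the stable manifold
theorem and the linearization of contractions. Solving $F(\gamma(t))=\gamma(\lambda t)$ directly is an idea of
Poincar\'e, now known as the parameterization method (see \cite{CFL}).
}
\end{re}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the exponent $\beta$}

We perturb $\Lambda$ in a sector so narrow that the orbits we use meet it only once.
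The construction works in both cases (\ref{S}) and (\ref{P}), and for all signs of the eigenvalues.

Put $\kappa:=(\nu/\mu)^{1/2}>1$, so that $\Lambda$ multiplies the ratio $|x_2/x_1|$ by $\kappa^2$.
Choose a $C^\infty$ function $\chi$ with compact support in $(\kappa^{-1},\kappa)$ and $\chi(1)=1$, and define
$$
g(x):=\left\{
\begin{array}{ll}
x_1^{1+\alpha}\chi(x_2/x_1), & x_1>0,
\\
0, & x_1\le0,
\end{array}
\right.
\qquad
F_*(x):=\Lambda\big(x_1+g(x),\,x_2\big).
$$
Away from $0$ the function $g$ is smooth and positively homogeneous of degree $1+\alpha$. Hence
$\|Dg(x)\|\le K\|x\|^\alpha$ and $\|D^2g(x)\|\le K\|x\|^{\alpha-1}$. Using the first bound when
$\|x-y\|\ge\|x\|/2$, and the second one along the segment from $x$ to $y$ otherwise, we get $[Dg]_\alpha<\infty$.
Thus $F_*$ is a $C^{1,\alpha}$ diffeomorphism near $0$, and both $F_*$ and $DF_*$ coincide with $\Lambda$ on the axes.

If $r>0$ and $1+r^\alpha\le\kappa$, then the points
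\begin{equation}
z_j:=\Lambda^j(r,r)\quad(j\le0),\qquad z_j:=\Lambda^j(r+r^{1+\alpha},r)\quad(j\ge1)
\label{orbit}
\end{equation}
satisfy $F_*(z_j)=z_{j+1}$, because $g(z_0)=r^{1+\alpha}$ and $g(z_j)=0$ for $j\ne0$.

\begin{lm}
Suppose that $F_*$ is linearized by a $C^1$ diffeomorphism $\Phi$. Then there are a square $U:=[-\xi,\xi]^2$, $\xi>0$, and a
$C^1$ function $\psi$, which is $C^{1,\theta}$ if $\Phi$ is, such that on $U$
$$
\psi\circ F_*=\lambda_1\psi,\qquad \psi(x_1,0)=x_1,\qquad \psi(0,x_2)=0,\qquad \partial_1\psi(0,x_2)=1 .
$$
\label{lm-psi}
\end{lm}

{\bf Proof}. The invertible matrix $D\Phi(0)$ commutes with $\Lambda$, so it is diagonal. Let $c\ne0$ be its first
entry and put $\psi(x):=c^{-1}\{\pi_1\Phi(x)-\pi_1\Phi(0,x_2)\}$. Then $\psi(0,x_2)=0$ and $\partial_1\psi(0)=1$.
Since $F_*(0,x_2)=(0,\pi_2F_*(x))$, we have $\psi\circ F_*=\lambda_1\psi$ near $0$.
Differentiating this at a point $x$ of an axis gives $\partial_1\psi(\Lambda x)=\partial_1\psi(x)$.
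For such a point, $\Lambda^nx\to0$ either as $n\to\infty$ or as $n\to-\infty$. Hence $\partial_1\psi=1$ on both
axes near $0$, which gives the remaining two equalities. \qquad$\Box$

\begin{thm}
For every $\alpha\in(0,1]$ and every $\Lambda$ satisfying {\rm(\ref{S})}, there is a $C^{1,\alpha}$ diffeomorphism
satisfying {\rm(\ref{fix})} which is not linearized by any $C^{1,\theta}$ diffeomorphism with $\theta\in(\beta,1]$.
\label{thm-sharp}
\end{thm}

{\bf Proof}. Suppose that $F_*$ is linearized by a $C^{1,\theta}$ diffeomorphism. By Lemma \ref{lm-psi},
\begin{equation}
|\psi(x)-x_1|\le K\min\{|x_2|,\,|x_1|^{1+\theta}\},\qquad\forall x\in U.
\label{two}
\end{equation}
Let $r:=\xi\mu^k$ with a large integer $k$, and let $l$ be the largest integer with $\nu^lr\le\xi$.
Then the points $z_{-k},\dots,z_l$ of (\ref{orbit}) lie in $U$. Applying (\ref{two}) at the two ends, we get
\begin{align*}
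\psi(z_0)&=\lambda_1^{k}\psi(z_{-k})=r+O\big(r(\mu/\nu)^k\big),
\\
\psi(z_0)&=\lambda_1^{-l}\psi(z_l)=r+r^{1+\alpha}+O\big(r(\mu^lr)^\theta\big).
\end{align*}
Here $(\mu/\nu)^k\le Kr^{1-\sigma}$ and $\mu^l=(\nu^l)^{1/\sigma}\le Kr^{-1/\sigma}$. Therefore
$$
r^\alpha\le K\big(r^{1-\sigma}+r^{\theta(1-1/\sigma)}\big)
$$
for arbitrarily small $r$. Since $1-\sigma>\alpha$, this forces $\theta(1-1/\sigma)\le\alpha$, that is, $\theta\le\beta_1$.

This proves the theorem when $\beta=\beta_1$. When $\beta=\beta_2$, construct $F_*$ for the pair
$(\lambda_2^{-1},\lambda_1^{-1})$, interchange the coordinates and take the inverse. The resulting mapping has linear
part $\Lambda$. A mapping and its inverse have the same linearizations, and $\sigma$ has been replaced with $1/\sigma$,
so the bound becomes $\theta\le\beta_2$. \qquad$\Box$

\begin{re}
{\rm
A homogeneous perturbation of degree $1+\alpha$, and the comparison of the two ends of an orbit, are taken from
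\cite{ZZ11,ZZ}. Narrowing the support to one sector replaces the estimates of iterates made there with the
formula (\ref{orbit}).
}
\end{re}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness and differentiability in Poincar\'e domain}

In this section we assume (\ref{P}) and recall that $\alpha_0=1-\sigma$.
The orbit (\ref{orbit}) also shows that $\alpha_0$ is sharp.

\begin{thm}
If {\rm(\ref{P})} holds and $\alpha\in(0,\alpha_0]$, then the $C^{1,\alpha}$ diffeomorphism $F_*$ is not linearized by any
$C^1$ diffeomorphism.
\label{thm-a0}
\end{thm}

{\bf Proof}. Otherwise, let $\psi$ be as in Lemma \ref{lm-psi}. Then $\psi(x)=x_1(1+o(1))$ as $x\to0$. Hence
$$
\psi(x)=\lim_{n\to\infty}\lambda_1^{-n}\pi_1F_*^n(x)
$$
whenever the forward orbit of $x$ stays in $U$ and tends to $0$.
For a large even $k$ put $r:=\xi\mu^k$ and $t:=\nu^{-k}r=\xi\mu^{k\alpha_0}$. Then $z_{-k}=(\xi,t)$, and (\ref{orbit}) gives
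$$
\psi(\xi,t)=\xi(1+r^\alpha)\ge\xi+\xi^\alpha t .
$$
Along the $\Lambda$-orbit of $(\xi,\kappa t)$ the ratio $|x_2/x_1|$ is always an odd power of $\kappa$, so $g$ vanishes on
this orbit. Thus $\psi(\xi,\kappa t)=\xi=\psi(\xi,0)$. Letting $k\to\infty$, we find both
$\partial_2\psi(\xi,0)\ge\xi^\alpha$ and $\partial_2\psi(\xi,0)=0$, a contradiction. \qquad$\Box$

Differentiability at the fixed point survives for every $\alpha$.

\begin{thm}
Let $F$ be $C^{1,\alpha}$, $\alpha\in(0,1]$, and satisfy {\rm(\ref{fix})} and {\rm(\ref{P})}. Then $F$ has a linearization
$\Phi$ such that $\Phi$ and $\Phi^{-1}$ are differentiable at $0$, both with derivative {\rm id}.
\label{thm-diff}
\end{thm}

{\bf Proof}. Decreasing $\alpha$ if necessary, we may assume that $\alpha\le\alpha_0$. Then
$\sigma(1+\alpha)\le\sigma(2-\sigma)<1$, which means that
\begin{equation}
\mu<\nu^{1+\alpha}.
\label{gap}
\end{equation}
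Assume (\ref{loc}) with $q:=\nu+\eta<1$, so that $\|Df(F^n(x))\|\le\eta q^{n\alpha}$ on $Q$.
By Lemma \ref{lm-dist} and (\ref{phin}), the functions $\varphi_n=\lambda_2^{-n}\pi_2F^n$ satisfy
$[D\varphi_n]_\alpha\le K$ and $\|D\varphi_{n+1}-D\varphi_n\|\le Kq^{n\alpha}$ on $Q$.
Hence they converge to a $C^{1,\alpha}$ solution $\varphi$ of (\ref{eig}). Taking $(x_1,\varphi(x))$ as new coordinates,
we may assume that $\pi_2F(x)=\lambda_2x_2$.

We work on a small square centered at $0$, on which $F$ is a contraction and $a:=\lambda_1^{-1}\partial_1(\pi_1F)$
is positive. Since $|a(x)-1|\le K\|x\|^\alpha$, the product $p:=\prod_{n\ge0}a\circ F^n$ converges uniformly to a
positive continuous function with $p(0)=1$ and $p=a\cdot(p\circ F)$. Put
$$
h(x):=\int_0^{x_1}p(s,x_2)\,ds=x_1+o(\|x\|).
$$
Then $\partial_1(h\circ F-\lambda_1h)=0$, and so
$$
h(F(x))-\lambda_1h(x)=b(x_2),\qquad\mbox{where}\quad b(t):=h(F(0,t)).
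$$
The function $b$ is continuous and $|b(t)|\le K|\pi_1F(0,t)|\le K|t|^{1+\alpha}$. Extend it continuously to $\mathbb{R}$
by constants, which preserves the bound $K|t|^{1+\alpha}$. By (\ref{gap}), the series
$$
B(t):=\sum_{n\ge1}\lambda_1^{n-1}b(\lambda_2^{-n}t)
$$
converges locally uniformly and $|B(t)|\le K|t|^{1+\alpha}$. Moreover, $B(\lambda_2t)-\lambda_1B(t)=b(t)$.
Consequently $\Phi(x):=(h(x)-B(x_2),\,x_2)$ solves (\ref{conj}).

The mapping $\Phi$ is continuous, and it is injective because $p>0$. By invariance of domain it is a homeomorphism onto a
neighborhood of $0$. Finally, $\Phi(x)=x+o(\|x\|)$. This implies $\|x\|\le2\|\Phi(x)\|$ near $0$, and hence
$\Phi^{-1}(y)=y+o(\|y\|)$. \qquad$\Box$

\begin{re}
{\rm
The functions $\varphi$ and $p$ are those of \cite[Section 3]{ZZ}. The series $B$ takes the place of the invariant
manifold which is quoted there from \cite{ZZ11}. For differentiability at the fixed point in Banach spaces,
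see \cite{ZLZ}.
}
\end{re}

\begin{re}
{\rm
Theorems \ref{thm-main}, \ref{thm-sharp}, \ref{thm-a0} and \ref{thm-diff} are Theorems 3, 4, 1 and 2 of \cite{ZZ}
respectively, and our contribution concerns only their proofs. We do not treat the general moduli of continuity
of \cite{TL}, and we have not compared our argument with the proof given there for saddles.
}
\end{re}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
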